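# EXACT POWER LAWS FOR COLLECTIVE DISLOCATION DYNAMICS IN THE THERMODYNAMIC LIMIT

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the acoustic signal $s=\sum_n|v_n|$ of a two-dimensional assembly of gliding edge dislocations when the box side $L$ tends to infinity at fixed density. For dislocations with a smooth core, injected in random bursts, $s/(L^2\sqrt{\log L})$ converges to an explicit expression in Bessel functions. It decays as $t^{-3/4}$ after a burst, and its cumulative distribution has exponent $4/3$. For singular dislocations that annihilate on discrete glide planes, the signal decays as $t^{-1/2}$ and the exponent is $2$.

Both laws hold at every fixed applied stress and come with exact amplitudes. They are proved from the equations of motion, with no closure or weak-coupling assumption. They describe relaxation after bursts that involve the whole sample. Stationary creep remains open.

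## INTRODUCTION

A loaded crystal emits sound when many of its dislocations move together. In ice single crystals the amplitudes of these emissions follow a power law [1]. Miguel, Vespignani and Zapperi [2] found the same behavior in simulations of edge dislocations in a periodic box. They saw the collective velocity relax slowly after each burst, and fitted the cumulative distribution of $s$ by $s^{-\tau}$ with $\tau\simeq0.65$. A sequel [3] sampled the energy $s^2$ over time and obtained a probability density with exponent $1.8\pm0.2$.

The closest theory is a scaling argument of Csikor, Zaiser, Ispánovity and Groma [4] for relaxation from a random state. It predicts $\langle v^2\rangle\sim t^{-3/2}$ and $\langle|v|\rangle\sim t^{-1}$. Their simulations support the first law but give the exponent $0.86$ for the second. They also show that curves for different sizes collapse when $v^2$ is divided by $\log L$. Later simulations found a self-similar velocity distribution [5], and cutoffs that grow with $L$ even at low stress [5,6].

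These results are numerical or heuristic. The many-particle limit proved in [7] yields the continuum equations of Groma and Balogh [8] when each core overlaps many neighbors. For a uniform neutral sample without load that limit is at rest, so it does not describe the signal. We know of no earlier proof of these power laws in the thermodynamic limit.

Our starting point is the known fact that the stress of a random configuration has variance of order $\log L$ [9]. We show that the strongly nonlinear local rearrangements produce much smaller stresses at all finite times. This makes the signal computable.

## DESCRIPTION OF THE MODEL

Dislocations have signs $b_n=\pm1$ and glide along $x$ on the torus $(\mathbb R/L\mathbb Z)^2$, with $L$ an integer. Dislocation $n$ is born at $r_n$ and is later at $r_n(t)=r_n+X_n(t)e_x$. In reduced units, the equations of [2] are

$$v_n=\dot X_n=b_n\Big[\sum_{m\ne n}b_m\,\mathcal K\big(r_n(t)-r_m(t)\big)+\sigma_e\Big].\tag{1}$$

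Here $\mathcal K$ is the Ewald sum of $x(x^2-z^2)/(x^2+z^2)^2$. Its Fourier series is

$$\mathcal K(r)=-\mathrm iL^{-2}\sum_{k\ne0}\chi_0(k)e^{\mathrm ik\cdot r},\qquad \chi_0(k)=4\pi k_xk_z^2/|k|^4 .\tag{2}$$

A *burst* of intensity $\Delta\in(0,1]$ acts independently on the sites of the unit lattice. It places a dislocation of each given sign at a site with probability $\Delta/2$, and nothing with probability $1-\Delta$. We consider two treatments of the core.

**Model I (multiplication).** Bursts of intensities $\Delta_0,\dots,\Delta_J$ occur at times $0=t_0<\dots<t_J$. As in [4–6], there is no annihilation. We replace $\mathcal K$ by a smooth kernel $K$, given by (2) with a real odd symbol $\chi$ such that

$$\chi=\chi_0+O(1)\ \text{ as }k\to0,\qquad|\partial^\gamma\chi(k)|\le C_{\gamma,N}|k|^{-1-|\gamma|}(1+|k|)^{-N}\ \text{ for all }\gamma,N .\tag{3}$$

For example, $K$ may be $\mathcal K$ smoothly cut off inside any fixed core radius, however small.

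**Model II (annihilation).** There is one burst, of intensity $\rho$, at time zero. The kernel is the singular $\mathcal K$. Opposite dislocations are removed when their distance falls to a fixed $d\in(0,1)$, with ties resolved arbitrarily. Thus the glide planes are farther apart than the annihilation distance.

Throughout, we fix a time $T$ and put

$$V=\sqrt{\log L},\qquad \sigma_e/V\to a\in\mathbb R .$$

Every fixed applied stress has $a=0$. We write $\zeta$ for a standard Gaussian variable. Constants $C$ may depend on the fixed data but never on $L$.

## RESULTS AND DISCUSSION

For Model I, let $\rho(t)=\sum_{t_j\le t}\Delta_j$ and $u_j(t)=\int_{t_j}^t\rho$. Put $\lambda(k)=k_x\chi(k)$, and let $K_u$ be the periodic kernel with symbol $\chi e^{-u\lambda}$. Define

$$\bar\sigma(r,t)=\sum_{t_j\le t}\ \sum_{n\in\text{burst }j}b_nK_{u_j(t)}(r-r_n).$$

This field solves the linearized equations of [8]. Its variance will be expressed through

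$$G(u)=\frac\pi2e^{-\pi u}\big[I_0(\pi u)-I_1(\pi u)\big],\qquad\Sigma^2(t)=\sum_{t_j\le t}\Delta_jG\big(u_j(t)\big),$$

where $I_0,I_1$ are modified Bessel functions.

**Theorem 1.** *In Model I, for every $\delta>0$ and all large $L$,*

$$\sup_{t\le T}\ \mathbb E\,L^{-2}\sum_n\big|b_nv_n(t)-\sigma_e-\bar\sigma(r_n,t)\big|^2\le(\log L)^\delta.\tag{4}$$

*For each $t\le T$, the empirical law of $b_nv_n/V$ converges in probability to the law of $a+\Sigma(t)\zeta$. Moreover, in mean,*

$$\frac{s(t)}{L^2V}\to\bar s(t):=\rho(t)\,\mathbb E|a+\Sigma(t)\zeta|,\qquad\frac{\sum_nv_n^2}{L^2V^2}\to\rho(t)\big(a^2+\Sigma^2(t)\big).\tag{5}$$

The limit does not depend on the core. For one burst of intensity $\rho$ and $a=0$,

$$\bar s(t)=\rho^{3/2}\Big(e^{-\pi\rho t}[I_0-I_1](\pi\rho t)\Big)^{1/2}\sim\frac1\pi\Big(\frac{\rho}{2t}\Big)^{3/4}\qquad(t\to\infty).$$

The distribution of the signal sampled over time, as in [3], follows.

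**Corollary.** *Let $a=0$ and $\rho_j=\Delta_0+\dots+\Delta_j$. Let $L\to\infty$, and then let the gaps between $t_0,\dots,t_J,T$ tend to infinity. For $\xi>0$, the time during which $s>\xi L^2V$ converges in probability to*

$$\mathcal T(\xi)=\sum_j\frac1{\rho_j}G^{-1}\Big(\frac{\pi\xi^2}{2\rho_j^2\Delta_j}\Big),$$

*where $G^{-1}=0$ above $\pi/2$. As $\xi\to0$,*

$$\mathcal T(\xi)\sim\tfrac12(\pi\xi)^{-4/3}\sum_j\rho_j^{1/3}\Delta_j^{2/3}.$$

The exponent is therefore $4/3$, and the cutoff is $L^2V\max_j\rho_j\sqrt{\Delta_j}$. When $a\neq0$, (5) shows that the signal levels off at $\rho|a|$. For small $|a|$ this happens after a time of order $|a|^{-4/3}$.

Annihilation changes the exponents.

**Theorem 2.** *In Model II, let $t_L\le T$ and $Vt_L\to\infty$. Put*

$$c=\sqrt{\rho/\pi}\ \mathbb E\big|a+\sqrt{\pi\rho/2}\,\zeta\big|^{1/2},$$

*so that $c=\Gamma(3/4)(\rho/\pi)^{3/4}$ when $a=0$. Then, in probability,*

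$$\frac1{L^2\sqrt{Vt_L}}\int_0^{t_L}\Big|s(t)-cL^2\sqrt{V/t}\Big|\,dt\to0.\tag{6}$$

*Consequently, for every $\xi\ge1$, the fraction of $[0,t_L]$ during which $s>\xi\,cL^2\sqrt{V/t_L}$ converges in probability to $\xi^{-2}$.*

### The random stress field

In real space, $|r|$ is the periodic maximum norm and $B(p,\ell)$ is the square of radius $\ell$ about $p$.

Split the symbol of $K_u$ into dyadic shells. By (3) and Poisson summation, the shell $|k|\approx1/\ell$ contributes at most $C\ell^{-1-i}(1+|r|/\ell)^{-10}$ to $\nabla^iK_u$. The part $|k|\ge1$ obeys this bound with $\ell=1$. Summing gives, for bounded $u$,

$$|\nabla^iK_u(r)|\le C(1+|r|)^{-1-i},\qquad i\le3.\tag{7}$$

For $1\le\ell\le L$, an *$\ell$-bump* is a smooth function supported in a square of radius $\ell$, with $|\nabla^if|\le\ell^{-i}$ for $i\le2$. Given $\ell_0\ge1$, an even dyadic partition of unity yields

$$K_u=K^{\rm near}+\sum_{\ell=2\ell_0,4\ell_0,\dots}K^{(\ell)}.\tag{8}$$

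The first term is supported in $B(0,\ell_0)$. The functions $\ell K^{(\ell)}$ and $\ell^2\nabla K^{(\ell)}$ are bounded multiples of $\ell$-bumps. They have zero integral, since $K_u$ is odd.

A *family* $\mathcal F$ consists of the dislocations of one sign from one burst, and has density $\rho_{\mathcal F}=\Delta_j/2$. Call the birthplaces *$(o,D)$-regular* if

$$\big|\#_{\mathcal F}(\mathcal R)-\rho_{\mathcal F}|\mathcal R|\big|\le|\mathcal R|^{1/2}\log Q$$

for every family, every integer $Q\ge D$ and every rectangle of sites $\mathcal R\subset B(o,Q)$. By Hoeffding's inequality, this fails with probability at most $\sum_{Q\ge D}CQ^4e^{-2\log^2Q}\le e^{-\log^2D}$ for large $D$.

Regularity has two consequences inside $B(o,Q)$:

- **(R1)** Every square of radius $C\log Q$ contains a birthplace of each family.
- **(R2)** Every $\ell$-bump satisfies $\big|\sum_{n\in\mathcal F}f(r_n)-\rho_{\mathcal F}\int f\big|\le C\ell\log Q$.

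For (R2), replace the integral by the sum over sites, at cost $C\ell$, and sum by parts in $x$ and $z$.

Let $\mathcal G$ be the event of $(0,L)$-regularity. Applying (R2) to (8) with $\ell_0=1$ gives

$$\|\bar\sigma(\cdot,t)\|_\infty\le C\log^2L\quad\text{on }\mathcal G.\tag{9}$$

**Lemma 1.** *Fix $t\le T$, and let $R$ be a fixed power of $\log L$. For a site $y$, the variable $Y(y)=\bar\sigma(y,t)$ has variance $V^2\Sigma^2(t)+O(1)$. Also,*

$$\mathbb E|Y|^q\le C_qV^q,\qquad\sup_{w\in\mathbb R}\mathbb P(|Y-w|\le h)\le Ch/V\quad(h\ge1).$$

*Uniformly over $|y-y'|\ge L/R$, the pair $(Y(y),Y(y'))/V$ converges to two independent copies of $\Sigma(t)\zeta$. All this remains true if the glide planes of $y$ and $y'$ are omitted from the sums.*

*Proof.* The variable $Y$ is a sum of independent, bounded, centered terms, with variance $\sum_j\Delta_j\sum_yK_{u_j}(y)^2$. By (7), the lattice sum differs from the integral by $O(1)$. In polar coordinates, $\lambda(k)=\pi\sin^22\vartheta+O(|k|)$. Parseval's identity and (3) give

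$$\int K_u^2=L^{-2}\sum_{k\ne0}\chi^2e^{-2u\lambda}=4\log L\int_0^{2\pi}\cos^2\vartheta\,\sin^4\vartheta\;e^{-2\pi u\sin^22\vartheta}d\vartheta+O(1).$$

Symmetrizing under $\vartheta\mapsto\pi/2-\vartheta$, the coefficient of $\log L$ becomes

$$\frac12\int_0^{2\pi}\sin^22\vartheta\;e^{-2\pi u\sin^22\vartheta}d\vartheta=G(u).\tag{10}$$

The two inequalities follow from the Hoeffding and Berry–Esseen bounds. By (7), the covariance of $Y(y)$ and $Y(y')$ is at most $C\log R=o(V^2)$ in absolute value, so Lindeberg's theorem gives the joint limit. One plane carries only $O(1)$ of the variance. ∎

### Proof of Theorem 1

Write $\sigma(r,t)=\sum_mb_mK(r-r_m(t))$. Since $K(0)=0$, we have $b_nv_n=\sigma(r_n(t),t)+\sigma_e$.

The main step is to show that each family moves almost rigidly, although different families slide far past each other. The doubly exponential barrier below is modeled on Yudovich's argument for the Euler equations [10]. For $0<\alpha\le1/4$, set

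$$\beta(t)=2e^{c_1t},\qquad\epsilon_t(Q)=(\log Q)^{\beta(t)},\qquad\omega_t(\ell,Q)=\epsilon_t(Q)^{1-\alpha}\big(\epsilon_t(Q)+\ell\big)^\alpha .$$

**Lemma 2.** *There is $c_1$, independent of $\alpha$ and $T$, with the following property. Let $D_0(\alpha,T)\le D\le L$, and let the birthplaces be $(o,D)$-regular. Assume that either $D=L$, or $|X_n|\le D$ on $[0,T]$ for all $n$. Then, for $t\le T$, $D\le Q\le2L$ and $p,p'\in B(o,Q)$,*

$$|\sigma(p,t)-\sigma(p',t)|\le C\,\omega_t(|p-p'|,Q)\log\epsilon_t(Q).\tag{11}$$

*For each family already born, and each $\ell$-bump $f$ centered at $p$ with $\ell\ge\epsilon_t(Q)$,*

$$\Big|\sum_{n\in\mathcal F}f(r_n(t))-\rho_{\mathcal F}\int f\Big|\le C\ell\,\omega_t(\ell,Q+\ell).\tag{12}$$

*Proof.* Take $D_0$ so large that, for $Q\ge D_0$,

$$\beta(T)\le\tfrac14\log Q,\qquad\epsilon_T(Q)\le Q^{1/2},\qquad\log\epsilon_0(Q)\ge1/\alpha.$$

Then $\omega_t$ increases in both arguments. For $\theta\ge1$ we have $\epsilon_t(\theta Q)\le\theta^{1/4}\epsilon_t(Q)$, and hence

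$$\omega_t(\theta\ell,\theta Q)\le\theta^{1/2}\omega_t(\ell,Q).$$

No constant below depends on $c_1$, $\alpha$ or $T$.

Suppose that at time $t$ all pairs within each family satisfy

$$|X_n-X_m|\le\omega_t(|r_n-r_m|,Q_{nm}),\qquad Q_{nm}=\max(D,|r_n-o|,|r_m-o|).\tag{13}$$

We first deduce (11) and (12), and then show that (13) persists. Put $\epsilon=\epsilon_t(Q)$ and $w(\ell)=\omega_t(\ell,Q+\ell)$. Then $w(\theta\ell)\le\theta^{1/2}w(\ell)$, and $w(\ell)\le C\sqrt{\epsilon\ell}$ for $\ell\ge\epsilon$.

*Local shift.* Fix a family and $p\in B(o,2Q)$. Consider the integers $|i|\le\lceil D\rceil$, or all integers if $D=L$. By (R1), choose a member $n_i$ born within $\epsilon$ of $p+ie_x$.

The sequence $i+X_{n_i}$ changes sign, and by (13) its increments are at most $C\epsilon$. Hence $|i+X_{n_i}|\le C\epsilon$ for some $i$. Put $p_0=p+ie_x$. Comparing any member $m$ with $n_i$ gives

$$r_m(t)-p=(r_m-p_0)+(X_m+i)e_x,\qquad|X_m+i|\le Cw(\epsilon+|r_m-p_0|).$$

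Since $w$ grows sublinearly, for $\ell\ge\epsilon$ only members born in $B(p_0,C\ell)$ can lie in $B(p,\ell)$.

There are at most $C\ell^2$ such members. For each of them, $f(r_m(t))$ differs from $f(r_m-ie_x)$ by at most $Cw(\ell)/\ell$. Together with (R2), this proves (12).

*Stress.* Use (8) with $\ell_0=\epsilon$. By the previous step, each glide plane has at most $C\epsilon$ dislocations in $B(p,\epsilon)$. The near part of the stress is therefore bounded by

$$\sum_{|z|\le\epsilon}\frac{C\epsilon}{1+|z|}\le C\epsilon\log\epsilon .$$

This is where the fixed glide planes are used. By (12), the part at scale $\ell$ is at most $Cw(\ell)$ and its gradient is at most $Cw(\ell)/\ell$. These bounds hold throughout $B(o,2Q)$, which contains a shortest segment from $p$ to $p'$. With $\ell_1=\epsilon+|p-p'|\le3Q$, we obtain

$$|\sigma(p)-\sigma(p')|\le C\epsilon\log\epsilon+C\sum_{\ell\le\ell_1}w(\ell)+C\ell_1\sum_{\ell>\ell_1}\frac{w(\ell)}\ell .$$

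Both dyadic sums are geometric, and their total is at most $C\alpha^{-1}\omega_t(|p-p'|,Q)$. This proves (11).

*Persistence.* Take $n,m$ in one family, and evaluate $\omega$ and $\epsilon$ as in (13). Both dislocations lie in $B(o,2Q_{nm})$, at mutual distance at most $2(\epsilon+|r_n-r_m|)$. They have the same sign, so $\sigma_e$ cancels and (11) gives

$$|\dot X_n-\dot X_m|\le C_1\,\omega\log\epsilon .$$

On the other hand, $\partial_t\omega\ge(1-\alpha)c_1\,\omega\log\epsilon$. Choose $c_1=2C_1$. If (13) holds up to time $t$, integration from the birth time shows that it holds strictly at $t$. By continuity it holds on $[0,T]$. ∎

**The large scales.** Put

$$\beta=\beta(T),\qquad R=(\log L)^{4\beta+8},\qquad W=(\log L)^{2\beta+2}.$$

Let $P$ be convolution with a smooth even probability density that is a bounded multiple of $R^{-2}$ times an $R$-bump centered at $0$. Let $\mu=\sum_n\delta_{r_n(t)}$, and let $O(p,t)$ be the oscillation of $\sigma(\cdot,t)$ on $B(p,3R)$. On $\mathcal G$, Lemma 2 with $D=L$ and $\alpha=1/4$ gives

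$$O\le W,\qquad|P(\mu-\rho)|\le W/R.\tag{14}$$

Let $A$ be convolution with $\partial_xK$. Its symbol is $\lambda$, and it annihilates constants. Between bursts,

$$\partial_t\sigma=-A[(\sigma+\sigma_e)\mu],\qquad\partial_t\bar\sigma=-\rho A\bar\sigma .$$

At a burst, both fields make the same jump. Hence $\Psi=P(\sigma-\bar\sigma)$ satisfies

$$\Psi(t)=-\int_0^t\partial_xK_{u(t',t)}*F(t')\,dt',\qquad F=P[(\sigma+\sigma_e)(\mu-\rho)],\tag{15}$$

where $u(t',t)=\int_{t'}^t\rho$. The convolution in (15) has norm at most $C$ on $L^2$. By (7), it has norm at most $C\log L$ on $L^\infty$.

Adding and subtracting $\sigma(p)$ inside $F(p)$, and using (14), gives

$$|F(p)|\le CO(p)+\big(|\sigma(p)|+|\sigma_e|\big)W/R.\tag{16}$$

Since $|\sigma-P\sigma|\le O$, (9) and (14)–(16) imply

$$\|\sigma(t)\|_\infty\le2W+C\log L\int_0^t\Big[W+\big(\|\sigma(t')\|_\infty+|\sigma_e|\big)\frac WR\Big]dt'.$$

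Gronwall's lemma gives $\|\sigma\|_\infty\le CW\log L$. Therefore, on $\mathcal G$,

$$|X_n|\le R\ \text{ for all }n,\qquad|F|\le CO+1.\tag{17}$$

**The local improvement.** By (17), we may now apply Lemma 2 with $D=R$ and any fixed $\alpha$. If the birthplaces are also $(p,R)$-regular, it gives $O(p,t)\le R^{2\alpha}$. Otherwise we use (14). For every $p$ and $t$,

$$\mathbb E\big[1_{\mathcal G}O(p,t)^2\big]\le R^{4\alpha}+W^2e^{-\log^2R}\le2R^{4\alpha}.$$

The $L^2$ bound in (15) then gives $\mathbb E\big[1_{\mathcal G}L^{-2}\int\Psi^2\big]\le CR^{4\alpha}$.

Since $|X_n|\le R$,

$$|\sigma(r_n(t),t)-\bar\sigma(r_n,t)|\le O(r_n,t)+|P\Psi(r_n,t)|+|(P^2\bar\sigma-\bar\sigma)(r_n,t)|.$$

At most $J+1$ dislocations are born at each site. Jensen's inequality therefore gives $\sum_n|P\Psi(r_n)|^2\le C\int\Psi^2$.

At a fixed site, the last term is a sum of independent centered variables. By (7), its variance is at most

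$$C\sum_y\min\big\{(1+|y|)^{-2},\,R^2|y|^{-4}\big\}\le C\log R .$$

Outside $\mathcal G$, velocities are at most $CL^2$, and this event has probability at most $e^{-\log^2L}$. The left side of (4) is thus at most $CR^{4\alpha}$. As $R$ does not depend on $\alpha$, a small $\alpha$ proves (4).

**The limit.** Let $\varphi$ be continuous, with at most quadratic growth. The variable $\bar\sigma(y,t)$ does not depend on the occupation of $y$, and any one other site changes it by $O(1)$. By Lemma 1, the average

$$L^{-2}\sum_n\varphi\big((\sigma_e+\bar\sigma(r_n,t))/V\big)$$

has mean tending to $\rho(t)\,\mathbb E\varphi(a+\Sigma(t)\zeta)$ and variance tending to zero. Estimate (4) transfers this to $b_nv_n/V$, for Lipschitz $\varphi$ and for $\varphi(v)=v^2$. This proves Theorem 1. ∎

*Proof of the Corollary.* The means of $s/(L^2V)$ are bounded uniformly in $t$. Hence (5) also holds in mean after integrating the error over $[0,T]$.

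By (10), $G$ decreases strictly from $\pi/2$ to $0$. Thus $\bar s$ has finite level sets, and the occupation times converge. When the gaps grow, $\bar s(t_j+t)^2$ tends to $(2/\pi)\rho_j^2\Delta_jG(\rho_jt)$, uniformly between consecutive bursts. This gives $\mathcal T$.

Laplace's method at the four zeros of $\sin2\vartheta$ in (10) gives $G(u)\sim u^{-3/2}/(4\sqrt2\,\pi)$, which yields the asymptotic form. ∎

### Proof of Theorem 2

We show that each plane undergoes two-velocity ballistic annihilation in an almost frozen stress. That process was solved by Elskens and Frisch [11]. Ispolatov and Krapivsky [12] argued that long-range forces lead to size-dependent annihilation kinetics on a line. Our use of height functions and comparison follows the one-dimensional theory of [13].

Write $\mathcal K=K+\eta(r)\,x(x^2-z^2)/(x^2+z^2)^2$. Here $\eta$ is a smooth even cutoff with values in $[0,1]$, equal to one near $0$ and supported in $B(0,1/2)$. Then $K$ satisfies (3), and the remainder acts only within a plane. With $\sigma$ defined from $K$ as before,

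$$v_n=b_n\big(\sigma(r_n(t),t)+\sigma_e\big)+\mathrm{att}_n+f_n .$$

The last two terms are the short-range attraction from opposite dislocations and the short-range repulsion from like ones.

We have $f_n=-\partial\mathcal E/\partial X_n$ for a repulsion energy $\mathcal E\ge0$. This energy vanishes initially and cannot increase at an annihilation. Since $\dot{\mathcal E}\le\frac14\sum(v_n-f_n)^2$ is bounded, like dislocations never collide. Order on each plane is preserved. We regard an annihilated pair as having slid to its midpoint, where its fields cancel.

**Lemma 3.** *Fix a plane and a sign. Let $\psi\ge0$ be $\frac12$-Lipschitz on the plane, and let $v(t)$ be piecewise continuous. Suppose that $v_n-f_n\le v(t)$ whenever a surviving dislocation of that sign has $X_n(t)\ge\int_0^tv+\psi(r_n)$. Then all such survivors satisfy $X_n(t)\le\int_0^tv+\psi(r_n)$. The mirror statement also holds.*

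*Proof.* Add $\varepsilon(1+t)$ to the barrier, and suppose that $n$ is the first to touch it. A like survivor born a distance $\ell\ge1$ to its left has moved at most $X_n+\ell/2$. It is therefore still at least $1/2$ away, so $f_n\le0$. The left derivative of $X_n$ is then smaller than that of the barrier, a contradiction. Let $\varepsilon\to0$. ∎

**Step 1: random quantities.** Put $R=V^{10}$ and $q=4000$. Let $\|\cdot\|_q$ be the $\ell^q$ norm over sites, normalized by $L^2$. On each plane, lifted to the line, let $H(x,t)$ be the height function that jumps by $b_n$ at each dislocation. For a site $y=(x_y,z_y)$, define:

- $g_y$, the sum of $\sigma_e$ and the initial stress at $y$ due to all *other* planes;
- $o_y=\sup_{|x-x_y|\le3R}|\sigma((x,z_y),0)+\sigma_e-g_y|$;
- $h_y=\sup_{1\le\ell\le R}\ \ell^{-1/2}\operatorname{osc}_{|x-x_y|\le\ell+3}H(x,0)$, on the plane of $y$.

The maximal Hoeffding inequality on dyadic scales gives $\mathbb P(h_y>h)\le C(\log R)e^{-h^2/C}$.

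The expression inside $o_y$ is an independent centered sum whose squared coefficients total at most $C\log R$. For its $x$-derivative they total at most $C$. Hence $\mathbb E\,o_y^q\le CR(\log R)^{q/2}$.

By these bounds, Lemma 1 and Markov's inequality, with probability tending to one we have (9) and

$$\max h_y\le\log L,\qquad\|h\|_{2q}\le V^{0.01},\qquad\|o\|_q\le V^{0.01},\qquad\|g\|_q\le V^{1.01}.$$

Call this event $\mathcal G'$, and work on it.

**Step 2: annihilation limits the slip.** Each dislocation keeps the two values of $H$ on its sides. Thus $H(x,t)$ is either $H(x,0)$ or a value carried by a dislocation that has reached $x$.

Suppose that all displacements so far are at most $R/10$. Let $\Xi_y$ be one plus the largest displacement so far among dislocations born within $R$ of $y$ on its plane. Then $H$ oscillates over $|x-x_y|\le2$ and all past times by at most

$$\Gamma_y=h_y\sqrt{\Xi_y}.$$

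A run of like dislocations in that interval has at most $\Gamma_y$ members. Opposite dislocations are at least $d$ apart, so there are at most $C$ runs. Hence $|\mathrm{att}_n|\le C\Gamma_y$ for a dislocation within $1/2$ of $y$.

The slip on plane $z$ is $\gamma_z=H(\cdot,0)-H(\cdot,t)$, and

$$\sigma(r,t)-\sigma(r,0)=-\sum_z\int\partial_xK\big(r-(x,z)\big)\gamma_z(x)\,dx .$$

Let $\Theta_y$ be the supremum of the absolute value of this change on the unit cell of $y$. Then

$$\max\Theta\le C\log L\,\max\Gamma,\qquad\|\Theta\|_q\le C\|\Gamma\|_q.\tag{18}$$

The first bound follows from (7). For the second, spread $\gamma_z$ over a strip of unit width, obtaining a function $\tilde\gamma$. At any point of the cell, $\Theta_y$ is at most

$$|A\tilde\gamma|+C\sum_{y'}(1+|y-y'|)^{-3}\Gamma_{y'} .$$

Finally, $A$ is bounded on $L^q$ uniformly in $L$, by Mikhlin's multiplier theorem and transference to the torus [14].

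Let $M(t)$ be the largest displacement up to time $t$. While $M\le R/10$, these bounds give $|v_n-f_n|\le C\log^2L\,\sqrt{M+1}$. Lemma 3 with $\psi=0$ yields

$$M(t)\le1+C\log^2L\int_0^t\sqrt{M+1}\,dt'.$$

Hence $M(T)\le C\log^4L\ll R$, and all the bounds hold up to time $T$. From now on, $\Xi$ and $\Gamma$ are evaluated at $T$.

**Step 3: the stress is almost frozen.** Let $U_y(t)$ be the maximum of $|v_n-f_n-b_ng_y|$ over survivors born within $2R$ of $y$ on its plane, or zero if there are none. By Step 2, both $U_y$ and $|g_y|$ are $o(R)$.

Apply Lemma 3 and its mirror with $\psi=\frac12(|x-x_y|-R)_+$. Dislocations born beyond $2R$ cannot reach the barriers. For survivors born within $R$ we obtain

$$|X_n(t)-b_ng_yt|\le\int_0^tU_y.\tag{19}$$

In particular, $\Xi_y\le2+T|g_y|+\int_0^TU_y$.

Next, $U_y\le o_y+\max(\Theta+C\Gamma)$, where the maximum runs over sites within $3R$ on the plane. Taking this maximum multiplies $\|\cdot\|_q$ by at most $(7R)^{1/q}\le V^{0.01}$. Also, $\|\Gamma\|_q\le\|h\|_{2q}\|\Xi\|_q^{1/2}$. By (18), the finite number $U_*=\sup_{t\le T}\|U(t)\|_q$ satisfies

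$$U_*\le V^{0.01}+CV^{0.02}\big(V^{1.01}+U_*\big)^{1/2}.$$

Therefore

$$U_*\le V^{0.53}.\tag{20}$$

**Step 4: the survivors.** Put $\mathcal U_y=\int_0^TU_y(t)\,dt/(t+R^{-1})$. By (20), $\|\mathcal U\|_q\le V^{0.54}$. Call $y$ *ballistic* if $\mathcal U_y\le V^{0.55}$ and $|g_y|\ge V^{0.6}$.

The first condition fails on a fraction at most $V^{-40}$ of the sites. By Lemma 1, the second fails with probability at most $CV^{-0.4}$. Thus

$$\mathbb E\Big[1_{\mathcal G'}L^{-2}\sum_{y\text{ not ballistic}}|g_y|\Big]\le CV^{0.2}.\tag{21}$$

At a ballistic site, the right side of (19) is at most $\varepsilon|g_y|t+o(1)$, with $\varepsilon=V^{-0.05}$. Suppose $g_y>0$; the other case is symmetric. Within $R$ of $y$, a negative dislocation and a positive one born to its right remain at distance at least $1-o(1)>d$. Every annihilation there has its positive member on the left.

The dislocations born between the two members have already annihilated among themselves. By induction, the pairs are matched like parentheses. So the only possible partner of the dislocation born at $y$ is at the first site, in its direction of motion, where the running sum of signs returns to zero.

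Let $\Lambda_y$ be the distance to that site, or infinity if there is none. By (19), at time $t$ the dislocation

- survives if $\Lambda_y>2(1+\varepsilon)|g_y|t+2$;
- has annihilated if $\Lambda_y\le2(1-\varepsilon)|g_y|t$.

Accordingly, define for every site

$$W_y^\pm(t)=|g_y|\;1\big\{y\text{ occupied},\ \Lambda_y>2(1\pm\varepsilon)|g_y|t+1\pm1\big\}.$$

The sum of $|g_{r_n}|$ over survivors lies between $\sum W_y^+$ and $\sum W_y^-$, up to the error controlled in (21).

The variable $g_y$ is independent of the plane of $y$. Given $g_y$ and that $y$ is occupied, $\Lambda_y$ is a first-passage time of a symmetric walk with step variance $\rho$. For $\ell<L$, the reflection principle and the local limit theorem give

$$\mathbb P(\Lambda_y>\ell)\le C(1+\ell)^{-1/2},\qquad\mathbb P(\Lambda_y>\ell)\sim\sqrt{2/(\pi\rho\ell)}\quad(\ell\to\infty).$$

Values $|g_y|>\log^2L$ have negligible probability. By Lemma 1, $g_y/V$ converges in law to $a+\sqrt{\pi\rho/2}\,\zeta$, with bounded moments. Hence $\mathbb EW_y^\pm\le C\sqrt{V/t}$ for all $t\le T$, and

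$$\mathbb EW_y^\pm\sim c\sqrt{V/t}\qquad\text{if }Vt\to\infty .$$

For concentration, take $y,y'$ on planes at least $L/R$ apart. Omit the plane of $y'$ from $g_y$, and conversely. By (7), each changes by at most $C\log R$, which is negligible both against $V$ and against $\sqrt{V/t}$. The modified pair is independent of both planes, and the two planes are independent of each other. Lemma 1 gives

$$\mathbb E[W_y^\pm W_{y'}^\pm]\le(c^2+o(1))V/t .$$

The remaining pairs contribute at most $CV^2/R$ to the second moment of $L^{-2}\sum W_y^\pm$. This average is therefore $(c+o(1))\sqrt{V/t}$ in mean when $Vt\to\infty$. Dominated convergence in $t/t_L$, together with (21), proves (6) with $s$ replaced by $\sum_{\rm surv}|g_{r_n}|$.

Let $\nu(t)$ be the density of survivors. Lemma 1 gives $\mathbb E[|g_y|^{-1/2};|g_y|\ge1]\le CV^{-1/2}$. The same survival criterion therefore yields

$$\mathbb E[1_{\mathcal G'}\nu(t)]\le C(Vt)^{-1/2}+CV^{-0.4}.\tag{22}$$

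**Step 5: the actual velocities.** We have $\big||v_n|-|g_{r_n}|\big|\le U_{r_n}+|f_n|$. It remains to control the singular repulsion.

Group the like survivors on each plane into maximal chains with gaps below $1/2$. A chain of $N$ members spanned at least $N-1$ at birth, and now spans at most $(N-1)/2$. Hence its members were born within $4M(T)\le R$ of each other.

The forces $f_n$ sum to zero on each chain. In $\dot{\mathcal E}=-\sum f_nv_n$, we may therefore subtract from each chain the velocity $b_ng_y$, where $y$ is the birthplace in that chain with the smallest $U_y$. This gives

$$\dot{\mathcal E}\le-\sum f_n^2+\sum|f_n|U_{r_n}\le-\tfrac12\sum f_n^2+\tfrac12\sum U_{r_n}^2 ,$$

with sums over survivors. Thus $\int_0^t\sum f_n^2\le\int_0^t\sum U_{r_n}^2$.

By Hölder's inequality and (20),

$$L^{-2}\sum_{\rm surv}U_{r_n}^2\le U_*^2\,\nu^{1-2/q}\le V^{1.1}(\nu+V^{-1}).$$

The Cauchy–Schwarz inequality now gives

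$$L^{-2}\int_0^{t_L}\sum_{\rm surv}\big(U_{r_n}+|f_n|\big)\,dt\le2V^{0.55}\int_0^{t_L}(\nu+V^{-1})\,dt .$$

By (22), the right side has mean $o(\sqrt{Vt_L})$ on $\mathcal G'$. This proves (6).

After rescaling time by $t_L$, (6) says that the normalized signal converges to $t^{-1/2}$ in $L^1(0,1)$, in probability. The set where $t^{-1/2}>\xi$ has measure $\xi^{-2}$, which completes the proof. ∎

### Scope of the results

The two power laws have different origins. In Model I, a charge fluctuation whose wave vector has direction $\vartheta$ relaxes at rate $\pi\rho\sin^22\vartheta$. This rate vanishes along both axes, so the limit has no finite relaxation time. In Model II, the carriers disappear before they can screen the stress, and the signal measures how many survive.

For smooth cores, Theorem 1 proves the $t^{-3/2}$ law and the $\log L$ collapse reported in [4], and supplies the full relaxation curve. It also shows that in this limit the mean speed decays with exponent $3/4$, rather than the predicted $1$. The velocity distribution is self-similar, as observed in [5], and its limiting shape is Gaussian.

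The energy $s^2$ has density exponent $5/3$ in Model I and $2$ in Model II. Both values lie within the range $1.8\pm0.2$ of [3]. This is not a test of the theorems, because the driving is different and $\sqrt{\log L}$ is small in any simulated box.

We have not derived the value $0.65$ of [2]. It was measured in a driven state with multiplication and annihilation acting together, and our proofs treat these mechanisms separately. They also take $L\to\infty$ before long times, so the late stage in which dipoles and walls jam the system lies outside their range.
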